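# PSU(3)-structures with parallel characteristic torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the PSU(3)-structures whose characteristic connection has parallel torsion and is not flat. Their torsion is either totally skew-symmetric or cyclic, and a flat example shows that this dichotomy is sharp. Both torsion types are classified with no assumption on the holonomy. Up to homothety, there are exactly five local models with non-zero parallel cyclic torsion.

## 1. Introduction

A PSU(3)-structure $(M^8,g,\rho)$ is given by a 3-form modelled on the Cartan form of $\mathfrak{su}(3)$. These structures arose in Hitchin's work on stable forms [Hit] and were studied further by Witt [Wit] and Nurowski [Nur]. Puhle [Puh] split their intrinsic torsion into six components $\mathcal W_1,\dots,\mathcal W_6$. He showed that, if the last one vanishes, the structure is preserved by the *characteristic connection*
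$$g(\nabla^c_XY,Z)=g(\nabla^g_XY,Z)+\tfrac12T^c(X,Y,Z)+((X\lrcorner\rho)\lrcorner F^c)(Y,Z).$$
Here the 3-form $T^c\perp\rho$ represents $\mathcal W_1\oplus\mathcal W_2\oplus\mathcal W_3$, and the 4-form $F^c$ represents $\mathcal W_4\oplus\mathcal W_5$. The torsion $\mathcal T^c$ is totally skew-symmetric exactly when $F^c=0$, and cyclic exactly when $T^c=0$.

Throughout, we assume $\mathcal T^c\ne0$ and $\nabla^c\mathcal T^c=0$. The main result of [Puh] treats $\dim\mathfrak{hol}(\nabla^c)>1$. It states that $F^c=0$, with the exception of one space with holonomy $\mathfrak{so}(3)$, and describes the admissible torsion tensors. Two related classifications do not involve PSU(3): Storm's list of naturally reductive 8-manifolds [Sto], and the description of cyclic metric Lie groups in [GGO, ABB].

Our results concern the following spaces, constructed in section 4. The polynomial $f$ encodes $F^c$ (see section 2), and $H^4$ is real hyperbolic space.

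| | manifold | $f$ | $\mathfrak{hol}(\nabla^c)$ | $T^c$ |
|---|---|---|---|---|
| $M_1$ | $(\mathrm{SL}(3,\mathbb R)\ltimes\mathbb R^3)/\mathrm{SO}(3)$ | $\lvert z_1^2+z_2^2+z_3^2\rvert^2$ | $\mathfrak{so}(3)$ | $0$ |
| $M_2$ | $((\mathrm{SL}(2,\mathbb C)\times\mathbb R)\ltimes\mathbb C^2)/\mathrm{SU}(2)$ | $\lvert z_3\rvert^4$ | $\mathfrak{su}(2)$ | $0$ |
| $M_3$ | $(\mathrm{GL}_+(2,\mathbb R)\ltimes\mathbb R^5)/\mathrm{SO}(2)$ | $\lvert z_1z_2\rvert^2+\lvert z_3\rvert^4$ | $\mathfrak{so}(2)$ | $0$ |
| $M_4$ | $\mathbb R^2\ltimes\mathbb R^6$ | $\lvert z_1\rvert^4+\lvert z_2\rvert^4+\lvert z_3\rvert^4$ | $0$ | $0$ |
| $M_5$ | $H^4\times\mathbb R^4$ | $(\lvert z_1\rvert^2+\lvert z_2\rvert^2)^2$ | $0$ | $0$ |
| $M_6(a)$, $a>0$ | $H^4\times S^3\times\mathbb R$ | $(\lvert z_1\rvert^2+\lvert z_2\rvert^2)^2$ | $0$ | $\ne0$ |

We prove the following.

i) If $\nabla^c$ is not flat, then either $F^c=0$ or $M^8$ is locally homothetic to $M_1$, $M_2$ or $M_3$. In particular, one of $T^c,F^c$ vanishes. The spaces $M_6(a)$ show that this fails for flat connections.

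ii) More generally, if $F^c\neq0$ and the algebra of local infinitesimal automorphisms has dimension greater than 8, then $M^8$ is locally homothetic to a space in the table (theorem 5.1).

iii) If $T^c=0$, then $M^8$ is locally homothetic to one of $M_1,\dots,M_5$, whatever the holonomy (theorem 6.1). Only $M_4$ has compact quotients (corollary 6.1).

iv) If $F^c=0$, then $M^8$ is locally a Lie group with a bi-invariant metric, or $T^c$ comes from one of three explicit families (theorem 7.1).

The space $M_1$ is the exception found in [Puh]. The space $M_2$ is a counterexample to theorem 6.2 of that paper, so i) corrects the earlier classification as well as extending it (see remark 4.1). We quote [Puh] by the numbering of its arXiv version.

One case is not settled here. We do not know whether there is a flat structure with $T^c\ne0$, $F^c\neq0$ and an automorphism algebra of dimension exactly 8.

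Section 2 gives a matrix formula for the cyclic part of the torsion. Section 3 reduces the classification to a Jacobi identity, and section 4 contains the examples. In section 5 we solve the Jacobi identity for each non-zero isotropy algebra. The last two sections treat cyclic and totally skew-symmetric torsion.

## 2. The group PSU(3)

Let $V$ be the space of traceless Hermitian $3\times3$ matrices with $\langle X,Y\rangle=\operatorname{tr}XY$. The group PSU(3) acts by conjugation, and $\rho(X,Y,Z)$ is a constant multiple of $\mathrm i\operatorname{tr}([X,Y]Z)$. We write $\Lambda^2V=\mathfrak{psu}(3)\oplus\mathfrak m$ and extend all tensors complex multilinearly. The matrix units satisfy $\bar E_{jk}=E_{kj}$ for the real structure $V$. Let $\mathfrak a\subset V$ be the diagonal matrices, and put
$$\mathfrak t^2=\mathrm i\mathfrak a,\qquad H_0=\operatorname{diag}(1,-1,0),\qquad e=\operatorname{diag}(1,1,-2).$$

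Let $\mathcal K$ be the real span of the operators $X\mapsto\operatorname{tr}(PX)P$ on all Hermitian matrices, where $P$ runs through the orthogonal projections of rank one. For $K\in\mathcal K$ put $K(X,Y)=\operatorname{tr}(K(X)Y)$. Then $K(E_{ij},E_{kl})$ is symmetric in $i,k$ and in $j,l$. The assignment $f(z)=K(zz^*,zz^*)$ identifies $\mathcal K$ with the real polynomials of bidegree $(2,2)$ on $\mathbb C^3$. Hence $\mathcal K$ has three irreducible summands, of dimensions 1, 8 and 27. With $\{X,Y\}=XY+YX$, define $\beta=\beta_K:\Lambda^2V\to V$ by
$$\beta(X,Y)=[[X,Y],K(1)]+3\{K(X),Y\}-3\{K(Y),X\}.\tag{2.1}$$
We evaluate this formula in two situations.

First let $K$ be $\mathfrak t^2$-invariant. For cyclic permutations $(i,j,k)$ of $(1,2,3)$, put $E_k=E_{ij}$, and let $V_k\subset V$ be the corresponding real plane. Write
$$f=\sum a_k|z_k|^4+4\sum b_k|z_iz_j|^2,\qquad u_k=a_k+2b_k .$$
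Thus $K(E_k)=b_kE_k$ and $K(E_{ii})=a_iE_{ii}+b_kE_{jj}+b_jE_{kk}$. The polynomial $|z|^4$ gives $\beta=0$, so we may assume $\sum b_k=0$. For $H=\operatorname{diag}(h_1,h_2,h_3)$ and $H'$ in $\mathfrak a$ we obtain
$$\begin{aligned}
\beta(H,H')&=(h_1h_2'-h_2h_1')N,& N&=6\operatorname{diag}(b_2-b_3,\,b_3-b_1,\,b_1-b_2),\\
\beta(H,E_k)&=p_k(H)E_k,& p_k&=(u_i+2b_k)(h_i-h_k)+(u_j+2b_k)(h_j-h_k),\\
\beta(E_i,E_j)&=(u_i-u_j)\bar E_k,&\beta(E_k,\bar E_k)&=0 .
\end{aligned}\tag{2.2}$$

Next let $K$ be invariant under $\mathrm ie$. Split $V=U\oplus\mathbb C^2$, where $\mathbb C^2$ records the entries $(Y_{13},Y_{23})$. The elements of $U=\mathbb Re\oplus\mathbb R^3$ are written $X=x_0e+h$. We identify $\mathbb R^3$ with the span of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, so that $hh'=h\cdot h'+\mathrm i\,h\times h'$.

Modulo $|z|^4$, the invariant $K$ form a 13-dimensional space. It is parametrized by a symmetric endomorphism $M$ of $\mathbb R^3$, vectors $l,n\in\mathbb R^3$ and a number $m$. With $\theta=\operatorname{tr}M$, we have $K(Y)=lY$ on $\mathbb C^2$ and, in block form,
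$$\begin{gathered}K(1)=\operatorname{diag}(\tfrac\theta2+n+3l,\ m-\theta),\qquad K(e)=\operatorname{diag}(\tfrac\theta2+n,\ 2\theta-2m),\\ K(h)=\operatorname{diag}\big((n+2l)\cdot h+(\tfrac\theta2-M)h,\ 2\,l\cdot h\big).\end{gathered}$$
Substitution in (2.1) gives, for $Y,Y'\in\mathbb C^2$,
$$\begin{aligned}
\beta(e,h)&=6Mh-12(l\cdot h)e,&\beta(h,h')&=2(h\times h')\times n,\\
\beta(X,Y)&=(\chi(X)+P(X)+\mathrm i\,h\times n)Y,&\langle\beta(Y,Y'),X\rangle&=-2\langle \mathrm i(h\times n)Y,Y'\rangle,
\end{aligned}\tag{2.3}$$
where
$$\chi(X)=3(\theta-m)x_0+2(n+3l)\cdot h\in\mathbb R,\qquad P(X)=(m-3M)h-6x_0l\in\mathbb R^3 .$$

**Proposition 2.1.** *The tensors $((Z\lrcorner\rho)\lrcorner F)(X,Y)$ representing $\mathcal W_4\oplus\mathcal W_5$ are exactly the tensors $\langle\beta_K(X,Y),Z\rangle$. Moreover, $\beta_K=0$ if and only if $f$ is a multiple of $|z|^4$.*

*Proof.* By [Puh, lemmata 2.4, 2.6, theorem 2.1], the tensors in $\mathfrak m\otimes V$ with vanishing cyclic sum form the module $\mathcal W_4\oplus\mathcal W_5\oplus\mathcal W_6$. Its summands have dimensions 8, 27 and 70, and the first two are given by the 4-forms $F$.

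The cyclic sum of $\langle\beta(X,Y),Z\rangle$ vanishes, by the Jacobi identity for matrices and the symmetry of $K$. For $K=\operatorname{tr}(P\,\cdot)P$, $A\in\mathfrak{su}(3)$ and an orthonormal basis $(e_a)$ of $V$,
$$\sum_a\beta(e_a,[A,e_a])=-6[A,P]+6\{P,[A,P]\}=0 .$$
So $\beta\in\mathfrak m\otimes V$, and Schur's lemma places $\beta$ in $\mathcal W_4\oplus\mathcal W_5$. By (2.2), the $\mathfrak t^2$-invariant $\beta_K$ form a space of dimension $5=2+3$. Hence neither non-trivial summand of $\mathcal K$ lies in the kernel. ∎

The non-zero weights of $\mathcal K$ and of $\Lambda^3V$ are the roots, their doubles, and the forms $\pm3h_j$. Consequently:

**Lemma 2.1.** *Suppose that $H\in\mathfrak a$ is not conjugate to a multiple of $H_0$ or of $e$. Then every $\mathrm iH$-invariant element of $\mathcal K\oplus\Lambda^3V$ is $\mathfrak t^2$-invariant.*

**Lemma 2.2.** *If $\beta_K(X,\cdot)$ commutes with $\mathfrak t^2$ for some non-zero $X\in\mathfrak a$, then $K$ is invariant under a circle subgroup.*

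*Proof.* Let $X=\operatorname{diag}(x_1,x_2,x_3)$, $\kappa_j=K(E_{jj},E_{12})$ and $\kappa(H)=\sum\kappa_jh_j$. By hypothesis, the following expressions vanish:
$$\begin{aligned}
\langle\beta(X,E_{12}),E_{13}\rangle&=3x_2K(E_{12},E_{13}),\\
\langle\beta(X,E_{12}),E_{12}\rangle&=3x_3K(E_{12},E_{12}),\\
\langle\beta(X,H),E_{12}\rangle&=3x_3\kappa(H)-3h_3\kappa(X),\\
\langle\beta(X,E_{13}),E_{32}\rangle&=(x_3-x_1)(\kappa_1+\kappa_2+\kappa_3)+3\kappa(X)+3x_1\kappa_3,\\
\langle\beta(X,E_{32}),E_{13}\rangle&=(x_3-x_2)(\kappa_1+\kappa_2+\kappa_3)+3\kappa(X)+3x_2\kappa_3 .
\end{aligned}$$
The first equation, together with its image under $2\leftrightarrow3$, gives $K(E_{12},E_{13})=0$. The third gives $\kappa_1=\kappa_2$. The last two then give $x_3\kappa_3=(x_1-x_2)(\kappa_3-\kappa_1)=0$.

After permuting indices, we see that $K$ has no component of weight $\pm3h_j$. A component whose weight is a non-zero multiple of $h_i-h_j$ can occur only if $x_k(x_i-x_j)=0$. This holds for at most one $k$, say $k=3$, and then $K$ is $\mathrm ie$-invariant. ∎

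## 3. The characteristic connection

Fix an adapted frame at a point of $M^8$. By proposition 2.1,
$$\mu:=-\mathcal T^c=\tau+\beta_K,\qquad \tau=-T^c\perp\rho .$$
Let $\mathfrak s\subset\mathfrak{psu}(3)$ be the *isotropy algebra* of $\mu$. It contains $\mathfrak{hol}(\nabla^c)$, and it is a proper subalgebra because $\mu\neq0$. Up to conjugation it is therefore zero, a line in $\mathfrak t^2$, or one of $\mathfrak t^2$, $\mathfrak{so}(3)$, $\mathfrak{su}(2)$, $\mathfrak u(2)$.

We use two facts from [Puh, proposition 6.2 and the preceding paragraph], the second of which rests on [CS]. No non-zero algebraic curvature tensor takes values in a proper subalgebra of $\mathfrak{psu}(3)$, and $\nabla^c\mathcal R^c=0$. By the first fact, $\mu$ determines $\mathcal R^c$ through the Bianchi identity. In particular, $\mathcal R^c$ is $\mathfrak s$-invariant.

Nomizu's construction [Nom, TV] now makes $\mathfrak g=\mathfrak s\oplus V$ a Lie algebra, with
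$$[X,Y]=\mu(X,Y)-\mathcal R^c(X,Y)\qquad(X,Y\in V).$$
From here on, brackets of elements of $V$ are taken in $\mathfrak g$. This is the algebra of local infinitesimal automorphisms. Conversely, a reductive pair with isotropy in $\mathfrak{psu}(3)$ and such a bracket defines a locally homogeneous PSU(3)-structure. Its canonical connection is $\nabla^c$, by [Puh, theorem 5.1].

An isomorphism means an isometry that preserves $\rho$; it may reverse the orientation. Two structures are locally isomorphic if and only if their tensors $\mu$ are conjugate under the stabilizer of $\rho$ in $\mathrm O(8)$. For complete, simply connected manifolds the isomorphism is global. A homothety multiplies $\mu$ by a positive constant. The map $X\mapsto-X^t$ preserves $\rho$ and sends $\beta_K$ to $-\beta_K$ if $f$ has real coefficients. Signs therefore play no role for the polynomials in the table.

Define $v\in V$ by $\langle v,X\rangle=\operatorname{tr}\beta(X,\cdot)=\operatorname{tr}\operatorname{ad}_X$. The trace form of $\mathfrak g$ vanishes on $\mathfrak s$ and on all brackets, so
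$$\langle\mu(X,Y),v\rangle=0\qquad\text{for all }X,Y\in V.\tag{3.1}$$

## 4. Examples

For each of the five polynomials in the table there is an orthogonal splitting $V=\mathfrak p\oplus\mathfrak n$ with $\beta(\mathfrak p,\mathfrak p)=\beta(\mathfrak n,\mathfrak n)=0$. Moreover, $X\mapsto\beta(X,\cdot)$ embeds $\mathfrak p$ into the symmetric endomorphisms of $\mathfrak n$. We read this off from (2.1)–(2.3).

1. Here $K(X)=X^t$. The real matrices form $\mathfrak p$, the imaginary ones form $\mathfrak n$, and $\beta(X,Y)=6\{X,Y\}$.
2. Here $\mathfrak p=U$, $\mathfrak n=\mathbb C^2$ and $\beta(X,Y)=(h-3x_0)Y$.
3. Here $\mathfrak p=\mathbb Re\oplus V_3$ and $\mathfrak n=\mathbb C^2\oplus\mathbb RH_0$. We have $\beta(X,Y)=(\frac32h-3x_0)Y$ on $\mathbb C^2$ and $\beta(X,H_0)=3x_0H_0$.
4. Here $\mathfrak p=\mathfrak a$, and $H\in\mathfrak a$ acts on $V_k$ by $-3h_k$.
5. Here $\mathfrak p=\mathbb Re$, and $e$ acts by $6$ on $\mathbb R^3$ and by $0$ on $\mathbb C^2$.

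These endomorphisms generate a Lie algebra $\mathfrak h\oplus\mathfrak p\subset\mathfrak{gl}(\mathfrak n)$, namely
$$\mathfrak{sl}(3,\mathbb R),\qquad\mathfrak{sl}(2,\mathbb C)\oplus\mathbb R,\qquad\mathfrak{gl}(2,\mathbb R),\qquad\mathbb R^2,\qquad\mathbb R .$$
The subalgebra $\mathfrak h$ spanned by their commutators acts on $V$ as the subalgebra $\mathfrak{so}(3)$, $\mathfrak{su}(2)$, $\mathbb R\mathrm iH_0$, $0$, $0$ of $\mathfrak{psu}(3)$. The semidirect product $(\mathfrak h\oplus\mathfrak p)\ltimes\mathfrak n$ therefore defines a homogeneous PSU(3)-manifold with $\mu=\beta$ and holonomy $\mathfrak h$. These are $M_1,\dots,M_5$. The vector $v$ vanishes only for $M_1$ and $M_4$.

In the fifth example $\mathbb C^2$ is a central direct summand. Choose $\tau\in\Lambda^3_{\mathbb R}\mathbb C^2$ of norm $a>0$; this choice is unique up to $\mathrm U(2)$. Then $\tau\perp\rho$, and $\tau$ turns $\mathbb C^2$ into $\mathfrak{su}(2)\oplus\mathbb R$. So $\tau+\beta$ is a Lie bracket on $V$. The simply connected group is $M_6(a)$. Its characteristic connection is flat, and $\dim\mathfrak s=1$.

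**Remark 4.1.** The data of $M_2$ appear in the proof of [Puh, theorem 6.2]. They are discarded there because the Riemannian holonomy is conjugate to $\mathfrak{psu}(3)$. However, the $\nabla^g$-parallel form is not $\rho$. The reflection $e\mapsto-e$ commutes with $\mathfrak{su}(2)$ and carries $\beta$ to the double matrix commutator $[[X,Y],E_{33}]$, which lies in $\mathfrak{psu}(3)\otimes V$. It is thus the reflected 3-form that is $\nabla^g$-parallel.

## 5. Restricting the isotropy algebra

In this section $\beta\ne0$ and $\mathfrak s\neq0$. By lemma 2.1, a one-dimensional $\mathfrak s$ is conjugate to $\mathbb R\mathrm iH_0$ or $\mathbb R\mathrm ie$.

### 5.1. The cases $\mathfrak s=\mathfrak{so}(3),\ \mathfrak{su}(2),\ \mathfrak u(2)$

Let $\mathfrak s=\mathfrak{so}(3)$. Then $\beta$ is a multiple of the tensor of $M_1$. The invariant 3-forms are spanned by $\rho$ and the volume form of $\mathfrak n$. If $\tau\neq0$, the condition $\tau\perp\rho$ forces the coefficient of $\rho$ to be non-zero. The $\mathfrak n$-component of the Jacobi identity for $\sigma_3,\sigma_1,e\in\mathfrak p$ is then a non-zero multiple of $\beta(e,\sigma_2)\neq0$. Hence $\tau=0$, and we obtain $M_1$.

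Let $\mathfrak s\supset\mathfrak{su}(2)$. The $\mathfrak{su}(2)$-module $S^2\mathbb C^3$ is multiplicity free, so $K$ is $\mathfrak u(2)$-invariant. Thus $l=n=0$ and $M=a\cdot\mathrm{id}$. With $b=m-3a$ we have
$$\beta(e,h)=6ah,\qquad\beta(X,Y)=b(h-3x_0)Y .$$
The invariant 3-forms lie in $\Lambda^3\mathbb R^3\oplus(U\otimes\Lambda^2_{\mathbb R}\mathbb C^2)$. So $\operatorname{ad}_e$ has the eigenvalues $0$ and $6a$ on $\mathfrak s\oplus U$, and its eigenvalues on $\mathbb C^2$ have real part $-3b$.

If $a=0$, then $b\neq0$. This forces $[\mathbb C^2,\mathbb C^2]=0$, so $\tau\in\Lambda^3\mathbb R^3$. The elements of $\mathbb R^3$ act symmetrically on $\mathbb C^2$, so their brackets act skew-symmetrically. Hence $\tau=0$, and we obtain $M_2$.

If $a\ne0$, the $6a$-eigenspace $W\subset\mathfrak s\oplus U$ projects isomorphically onto $\mathbb R^3$. Comparing eigenvalues gives $[W,W]=[W,\mathbb C^2]=0$. The symmetric part of the second equation gives $b=0$. Then $[\mathbb C^2,\mathbb C^2]\subset\mathfrak s\oplus\mathbb Re$, and $v$ is a non-zero multiple of $e$. By (3.1), $\tau\in\Lambda^3\mathbb R^3$, so $\mathbb R^3$ acts trivially on $\mathbb C^2$. As $\mathfrak s$ acts faithfully there, $W=\mathbb R^3$. Hence $\tau=0$, and we obtain $M_5$.

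### 5.2. The case $\mathfrak s=\mathfrak t^2$

An invariant 3-form is given by $t\in\mathbb C$ and $\gamma_1,\gamma_2,\gamma_3\in\mathfrak a^*\cong\mathfrak a$. With $\lambda_k=p_k+\mathrm i\gamma_k$ and $C_k=t+u_i-u_j$,
$$[H,E_k]=\lambda_k(H)E_k,\qquad[E_i,E_j]=C_k\bar E_k,\qquad\mu(E_k,\bar E_k)=\mathrm i\gamma_k .$$
The Jacobi identity implies
$$p_k(N)=0,\qquad C_k(p_i+p_j-p_k)=0,\qquad\beta(H,\gamma_k)=2p_k(H)\gamma_k.\tag{5.1}$$
If $(u_1,u_2,u_3)=(u+\delta,u-\delta,u)$ and $m_k=u+2b_k$, then (2.2) becomes
$$p_k=\delta(h_1-h_2)-3m_kh_k,\qquad N=3\operatorname{diag}(m_2-m_3,\,m_3-m_1,\,m_1-m_2).\tag{5.2}$$
For $\delta=0$, the trace of $\beta(H,\cdot)$ on $\mathfrak a$ is $\sum p_k(H)$.

**Lemma 5.1.** *Assume only that $p_3(N)=0$ and that $C_k(p_i+p_j-p_k)=0$ for all $k$.*

*a) If $C_1C_2\neq0$, then $\beta$ is a multiple of the tensor of $M_3$, and $C_1\ne C_2$.*

*b) If $C_1=C_2=0\neq C_3$, then, up to a common factor, $p_1=-3h_2$, $p_2=3h_1$ and $N=-3e$.*

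*Proof.* In a) we have $p_3=0$ and $p_1=p_2$. The first equation gives $u_1=u_2=-2b_3$. The second then gives $(b_k)=(b,b,-2b)$ and $(u_k)=(4b,4b,-14b)$. These are the data of $M_3$, and $C_1-C_2=36b\neq0$.

In b), formula (5.2) applies with $\delta=t\ne0$. Scale so that $\delta=3$. Then $p_1+p_2=p_3$ means $m_1=1-m_3$ and $m_2=-1-m_3$. Hence $p_3(N)=-54m_3$, so $m_3=0$. ∎

Case b) contradicts $p_1(N)=0$. In case a) we have $p_1+p_2\neq p_3$, so $t=C_3=0$.

Up to cyclic permutations, it remains to consider $C_1=C_2=C_3=0$. Then $t=\delta=0$, and $p_k(N)=0$ reads $m_k(m_i-m_j)=0$. Either all $m_k$ are equal or two of them vanish. So $\beta$ is a multiple of the tensor of $M_4$ or $M_5$.

For $M_4$, the Lie algebra $(\mathfrak a,\beta)$ is abelian and every $p_k$ is non-zero. For $M_3$ and $M_5$ it has a unique one-dimensional ideal, of weight $-p_1$ and $p_3$ respectively. This weight differs from every $2p_k$. In all three cases the last equation of (5.1) gives $\gamma_k=0$. Hence $\tau=0$.

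### 5.3. The case $\mathfrak s=\mathbb R\mathrm iH_0$

We show that this case does not occur. Keep the notation of 5.2 for the $\mathfrak t^2$-invariant part of $\mu$. The element $H_0$ has weight $-1$ on $W=\operatorname{span}_{\mathbb C}(E_1,E_2)$ and weight $2$ on $E_3$.

The operator $K$ has one further component, which we make real by conjugating with the torus:
$$K(E_1)=b_1E_1-\tfrac\kappa3E_2,\qquad K(E_2)=b_2E_2-\tfrac\kappa3E_1,\qquad\kappa\in\mathbb R .$$
The further component of $\tau$ is $\tau(H,E_2,\bar E_1)$. Put
$$\alpha(H)=\langle\mu(E_2,\bar E_1),H\rangle=\tau(H,E_2,\bar E_1)+\kappa(h_1-h_2).$$
By (2.1), the maps $\operatorname{ad}_H:W\to W$ and $\operatorname{ad}_{E_3}:W\to\bar W$ have the matrices
$$\pi(H)=\begin{pmatrix}\lambda_1&\alpha-\kappa(2h_1-h_2)\\-\bar\alpha-\kappa(2h_2-h_1)&\lambda_2\end{pmatrix},\qquad L=\begin{pmatrix}\kappa&-C_1\\C_2&\kappa\end{pmatrix}.$$
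The other components of $\mu$ are unchanged. The Jacobi identity for $H,E_3,W$ is $\bar\pi L-L\pi=\lambda_3L$, that is,
$$C_2\bar\pi_{12}+C_1\pi_{21}=\kappa(\lambda_3+2\mathrm i\gamma_1),\qquad C_2\pi_{12}+C_1\bar\pi_{21}=-\kappa(\lambda_3+2\mathrm i\gamma_2),\tag{5.3}$$
$$C_1(\lambda_2+\lambda_3-\bar\lambda_1)=-C_2(\lambda_3+\lambda_1-\bar\lambda_2)=2\mathrm i\kappa\operatorname{Im}\alpha.\tag{5.4}$$
The triples $H,E_1,E_2$ and $E_1,E_2,E_3$ give
$$C_3(\lambda_1+\lambda_2-\bar\lambda_3)=0,\qquad\mathrm i\sum C_k\gamma_k=-2\kappa\operatorname{Re}\alpha.\tag{5.5}$$

*Suppose $\kappa\neq0$*, and put $\Gamma=\sum\gamma_k$. The difference of the equations (5.3) is
$$\mathrm i(C_1-C_2)\operatorname{Im}\alpha=\kappa(p_3+\mathrm i\Gamma).$$
Since $C_1-C_2$ is real, $p_3=0$. Hence $u_1=u_2$ and $(C_k)=(t+c,t-c,t)$ with $c$ real. Now (5.5) gives $t\Gamma=t(p_1+p_2)=0$, and then $\operatorname{Re}\alpha=0$.

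The real part of the sum of the equations (5.3) yields $h_3\operatorname{Re}t+3c(h_1-h_2)=0$. So $c=0$ and $\Gamma=0$, and (5.2) holds with $\delta=m_3=0$. From $t(p_1+p_2)=0$ we get $tp_1=tp_2=0$, and (5.4) gives $\alpha=0$.

For $H'=\operatorname{diag}(0,1,-1)$, the commutator of $\pi(H_0)$ and $\pi(H')$ equals $\pi(N)$ up to a scalar matrix. The real parts of the off-diagonal entries give
$$3m_1-6m_2=3m_1+6m_2,\qquad 6m_1-3m_2=-6m_1-3m_2 .$$
Thus $N=0$, and the commutator vanishes. But its first diagonal entry is $3\kappa^2$, a contradiction.

*Suppose $\kappa=0$.* Then $\alpha\neq0$, since $\mu$ is not $\mathfrak t^2$-invariant, and (5.3) gives $C_1=C_2$. The hypotheses of lemma 5.1 hold, by (5.4), (5.5) and the Jacobi identity for $\mathfrak a,\mathfrak a,E_3$. So $C_1=C_2=0$. Write $\pi_0$ for the traceless part of $\pi$; it is a representation of $(\mathfrak a,\beta)$.

If $C_3\ne0$, lemma 5.1 b) shows that $\pi_0(H_0)$ is skew-Hermitian and that $\beta(H_0,e)$ is a non-zero real multiple of $e$. Hence $\pi_0(e)=0$, which contradicts $p_1(e)\ne p_2(e)$.

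If $C_3=0$, then $p_k=-3m_kh_k$. If the $m_k$ are equal, $\operatorname{ad}_e$ is nilpotent on $\mathfrak s\oplus\mathfrak a$, while its eigenvalues on $W$ have real part $-3m_1\neq0$. Hence $[W,\bar W]=0$ and $\alpha=0$.

If the $m_k$ are not all equal, then $v=3\sum p_k\neq0$, and $\beta(v,N)$ is a non-zero multiple of $N$. By (3.1), $\alpha(v)=0$, so $\pi(v)$ is diagonal. Therefore $\pi_0(N)$ is strictly triangular, which means $\alpha(N)=0$. Again $\alpha=0$, a contradiction.

### 5.4. The case $\mathfrak s=\mathbb R\mathrm ie$

We use (2.3). The restriction of $\tau$ to $U$ is given by $s\in\mathbb R$ and $q\in\mathbb R^3$. The quotient $U=(\mathfrak s\oplus U)/\mathfrak s$ is a Lie algebra with bracket
$$\begin{aligned}\mu(e,h)&=6Mh+q\times h-12(l\cdot h)e,\\ \mu(h,h')&=s\,h\times h'+2(h\times h')\times n+\tfrac13\big(q\cdot(h\times h')\big)e.\end{aligned}\tag{5.6}$$
In this subsection, $\operatorname{ad}_X$ for $X\in U$ refers to this Lie algebra. An element $X\in U$ acts on $\mathbb C^2$ by
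$$\pi(X)=\chi(X)+\mathrm i\gamma(X)+\pi_0(X),\qquad\pi_0(X)=P(X)+\mathrm iA(X),$$
with $\gamma(X)\in\mathbb R$ and $A(X)\in\mathbb R^3$. Here $\chi$ is a character of $U$, and $\pi_0:U\to\mathfrak{sl}(2,\mathbb C)$ is a homomorphism. Taking Hermitian parts gives
$$P(\mu(X,X'))=-2\big(P(X)\times A(X')+A(X)\times P(X')\big).\tag{5.7}$$
Define Hermitian matrices $\Omega(X)$ by $\langle\mu(Y,Y'),X\rangle=\langle\mathrm i\Omega(X)Y,Y'\rangle$. By (2.3),
$$\Omega(X)=\gamma(X)+A(X)-3\,h\times n .$$
The Jacobi identity and (3.1) give
$$\Omega(\operatorname{ad}_X^tX')=\Omega(X')\pi(X)+\pi(X)^*\Omega(X'),\qquad\Omega(v)=0.\tag{5.8}$$
Finally, $\operatorname{tr}\operatorname{ad}_X=2\chi(X)+6mx_0$. Hence $mx_0$ is a character of $U$, so $ml=mq=0$. Moreover, $\langle v,X\rangle=6\chi(X)+6mx_0$.

**Step 1: $l\neq0$.** Suppose $l=0$, and write $[x]$ for the map $h\mapsto x\times h$. Equation (5.7) with $X=e$ reads
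$$(m-3M)(6M+[q])=-2[A(e)](m-3M).\tag{5.9}$$

If $m=0$, the trace of (5.9) gives $M=0$, so $n\ne0$. The symmetric part of $\operatorname{ad}_n$ has the eigenvalues $0$ and $2|n|^2$. For $X=n$, the operator on the right of (5.8) has eigenvalues of real part $4|n|^2$. Hence $\Omega=0$ and $\pi_0(X)=3\mathrm i\,h\times n$. This map vanishes on $n$, but not on $\mu(n,h)$ for $0\neq h\perp n$, so it is not a homomorphism.

If $m\neq0$, then $q=0$. Multiply (5.9) on the left by $m-3M$. One side becomes symmetric and the other skew-symmetric, so both vanish. The eigenvalues of $M$ are therefore $0$, with some multiplicity $j$, and $m/3$. Thus $\chi(e)=-jm$, while $\operatorname{ad}_e$ is symmetric with eigenvalues in $\{0,2m\}$. For $j>0$, (5.8) gives $\Omega=0$. For $j=0$ it gives $\Omega(\mathbb R^3)=0$; since $v$ is then a non-zero multiple of $e$, again $\Omega=0$. Consequently
$$\pi_0(e)=0,\qquad\pi_0(h)=(m-3M)h+3\mathrm i\,h\times n .$$

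Applying $\pi_0$ and $\chi$ to (5.6), we get $Mh\times n=0$, $Mh\cdot n=0$ and $sn=0$. If $n\neq0$, then $M=0$ and $s=0$. For $0\neq h\perp n$, the matrix $\pi_0(h)$ is then an eigenvector of $\operatorname{ad}(mn)$ with eigenvalue $2|n|^2$. The size of the eigenvalue gives $|m|=|n|$, whereas the nilpotency of $\pi_0(h)$ gives $|m|=3|n|$. So $n=0$.

Now $\pi_0$ takes Hermitian values, so its image is abelian. This gives $j\le1$ and $s(m-3M)=0$. If $s\neq0$, then $\operatorname{ad}_e=2m$ would be a derivation of $\mathfrak{su}(2)$, which is impossible. Hence $\tau=0$, and $M$ has a repeated eigenvalue. So $\dim\mathfrak s\ge2$, a contradiction.

**Step 2: the Lie algebra $U$.** We now have $m=0$, and we normalize $l=\sigma_3$. Put $y=n+3l$. Since $\chi$ is a character, and by the Jacobi identity for $\sigma_1,\sigma_2,\sigma_3$,
$$6My+y\times q=18\theta l,\qquad2sy+12\,n\times l+\theta q=0,\qquad Mq=-2sn.\tag{5.10}$$
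With $D=6M+[q]$, the $\mathbb R^3$-component of the Jacobi identity for $e,h,h'$ is
$$D(s-2[n]-12[l])=(s-2[n])(6\theta-D^t).$$
Its symmetric part is $s(2M-\theta)+6([l]M-M[l])=ql^t+lq^t-2\,q\cdot l$. After a rotation about $l$, this says
$$M=\begin{pmatrix}a&0&d\\0&a&0\\d&0&c\end{pmatrix},\qquad q=(2sd,\ 6d,\ \tfrac12sc),\qquad s(c-2a)=0 .$$

Suppose $s\neq0$. The last equation of (5.10) gives $n=(-\frac32ad,\,-3ad/s,\,-a^2-d^2)$. The second then gives $ad=0$ and $d^2=a^2+3$. So $a=c=0$ and $d^2=3$. As $P(\sigma_2)=0$, the form $P(\mu(\sigma_2,X))\cdot P(X')$ is skew-symmetric by (5.7). But its values at $(e,\sigma_3)$ and $(\sigma_3,e)$ are $-54sd$ and $42sd$. Hence $s=0$, and (5.10) gives
$$ad=0,\qquad n=(\tfrac12\theta d,\,0,\,\nu),\qquad c(\nu+3)=\theta(3-d^2)\tag{5.11}$$
for some $\nu\in\mathbb R$.

**Step 3: $d=0$.** Suppose $d\neq0$, so that $a=0$ and $\theta=c$. Put $Z=2d\sigma_1+c\sigma_3-2e$. Then
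$$\begin{gathered}\mu(X,\sigma_2)=2(n\cdot h)\sigma_2,\qquad\mu(e,\sigma_1)=0,\qquad\mu(e,\sigma_3)=6Z,\\ \mu(\sigma_3,\sigma_1)=2\nu\sigma_1-cd\sigma_3+2de .\end{gathered}$$
Since $P(\sigma_2)=0$ and $P$ has rank two, (5.7) gives $A(\sigma_2)=0$. So $\pi(\sigma_2)$ is an imaginary scalar, and (5.8) with $X=X'=\sigma_2$ gives $\Omega(n)=0$. Together with $\Omega(v)=0$, this gives $\Omega(X_1)=0$ for $X_1=ce+6\sigma_3$. Thus $A(n)=0$ and $A(X_1)=9cd\,\sigma_2$.

If $c\ne0$, then $\nu=-d^2$ and $\mu(X_1,n)=-9cd^2Z$. The $\sigma_1$-component of (5.7) for this pair reads $27c^2d^3=-27c^2d^3$, a contradiction.

If $c=0$, then $\pi_0(\sigma_3)=-3d\sigma_1$. The commuting matrices $\pi_0(e)$ and $\pi_0(\sigma_1)$ span a complex line normalized by $\sigma_1$. Their Hermitian parts are $-6\sigma_3$ and $-3d\sigma_3$. Hence, for some $\varepsilon=\pm1$,
$$\pi_0(e)=-6(\sigma_3+\mathrm i\varepsilon\sigma_2),\qquad\pi_0(\sigma_1)=-3d(\sigma_3+\mathrm i\varepsilon\sigma_2).$$
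On this line $\operatorname{ad}\pi_0(\sigma_3)$ has the eigenvalue $6\delta$, where $\delta=\varepsilon d$. The brackets with $\sigma_3$ now give $\delta^2+\delta-2=0$ and $\nu=3\delta-2$.

In particular $\nu\neq0$, so $\Omega(\sigma_2)\neq0$. Equation (5.8) with $X=\sigma_3$ and $X'=\sigma_2$ then requires $2\nu\in4(\nu+3)+\{0,\pm6\delta\}$. This fails for both $\delta=1$ and $\delta=-2$.

**Step 4: conclusion.** Now $\tau|_U=0$, the tensor $\beta$ is $\mathfrak t^2$-invariant, and $6a=c\nu$. Put
$$X_0=\frac{ce+6\sigma_3}{c^2+12},\qquad Z=c\sigma_3-2e .$$
The map $\operatorname{ad}_{X_0}$ is symmetric, with eigenvalues $0$, $6$, $\nu$ on $X_0$, $Z$, $V_3$. Moreover,
$$\chi(X_0)=\nu+3,\qquad P(X_0)=\frac{-24c}{c^2+12}\,\sigma_3,\qquad P(Z)=(12-3c^2)\sigma_3,\qquad P|_{V_3}=-3a .$$

Suppose $\nu=-3$. The spectrum of $\operatorname{ad}\pi_0(X_0)$ has the form $\{0,\pm\lambda\}$, so $\pi_0(Z)$ or $\pi_0(V_3)$ vanishes.

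- If $c=0$, then $\lambda=6$ and $\pi_0(V_3)=0$. So $\Omega(\sigma_1)\ne0$, and (5.8) requires $-3\in\{0,\pm6\}$.
- If $c\neq0$, then $\lambda=3$, $c^2=4$ and $\pi_0(V_3)=\mathbb C(\sigma_1\pm\mathrm i\sigma_2)$. So $\pi_0(X_0)$ is triangular with Hermitian part $\pm3\sigma_3$, which gives $\operatorname{Re}\lambda=\pm6$.

Both are impossible, so $\nu\neq-3$. Then $v$ is a non-zero multiple of $X_0$. Hence $\Omega(X_0)=0$ and $\pi_0(X_0)=P(X_0)$. As $\pi_0(Z)$ lies in the $6$-eigenspace of $\operatorname{ad}\pi_0(X_0)$, it is strictly triangular. Its Hermitian part is diagonal, so $\pi_0(Z)=0$ and $c^2=4$.

Thus $\pi(X_0)$ is diagonal, with entries $\nu$ and $\nu+6$ in some order. For $X=X_0$, the operator on the right of (5.8) has the eigenvalues $2\nu$ and $2\nu+12$ on the diagonal entries, and $2\nu+6$ off the diagonal. The scalar matrix $\Omega(Z)$ must therefore vanish.

Suppose $\nu\ne0$, and let $0\neq h\in V_3$. Then $\pi_0(h)$ lies in a fixed line of strictly triangular matrices. So $A(h)=\pm\sigma_3\times P(h)$, which has length $|\nu||h|$. Hence $\Omega(h)$ has a non-zero off-diagonal part. This forces $\nu=-6$ and $\gamma(h)=0$. But then $\mu$ is $\mathfrak t^2$-invariant, a contradiction.

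Hence $\nu=a=0$. Let $L_0,L_6\subset\mathbb C^2$ be the eigenlines of $\pi(X_0)$. The only non-zero part of $\beta$ is the action of $X_0$ by $6$ on $\mathbb RZ\oplus L_6$. After a permutation of the coordinates, this is a multiple of the tensor of $M_5$. By (5.8), $\Omega(V_3)$ is supported on $L_0$. So $\tau$ is a 3-form on $V_3\oplus L_0$, the centre of $\beta$. It is non-zero because $\dim\mathfrak s=1$. We have obtained a member of the family $M_6$.

The spaces in the table are distinguished by their holonomy, the vanishing of $v$ and the ratio $|\tau|/|\beta|$. Since $\mathfrak{hol}(\nabla^c)\subset\mathfrak s$, subsections 5.1–5.4 prove:

**Theorem 5.1.** *Let $(M^8,g,\rho)$ be a PSU(3)-structure of type $\mathcal W_1\oplus\dots\oplus\mathcal W_5$ with parallel characteristic torsion, $F^c\neq0$ and $\mathfrak s\neq0$. Then it is locally homothetic to exactly one of $M_1,\dots,M_5$ and $M_6(a)$, $a>0$. If $M^8$ is complete and simply connected, the homothety is global.*

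**Corollary 5.1.** *If $\nabla^c$ has parallel torsion and is not flat, then either $F^c=0$, or $T^c=0$ and $M^8$ is locally homothetic to $M_1$, $M_2$ or $M_3$.*

## 6. Cyclic torsion

For cyclic torsion, the hypothesis $\mathfrak s\ne0$ is automatic. The two facts about cyclic metric Lie algebras that we use are known (see [GGO, ABB]); we include their short proofs.

**Theorem 6.1.** *A non-integrable PSU(3)-structure of type $\mathcal W_4\oplus\mathcal W_5$ has parallel characteristic torsion if and only if it is locally homothetic to one of $M_1,\dots,M_5$.*

*Proof.* By section 4 and theorem 5.1, it suffices to exclude $\mathfrak s=0$. In that case $\mathfrak g=(V,\beta)$ is a Lie algebra, and the cyclic sum of $\langle[X,Y],Z\rangle$ vanishes.

Suppose $\mathfrak g$ is semisimple. Having dimension 8, it is a real form of $\mathfrak{sl}(3,\mathbb C)$. Write $\langle X,Y\rangle=B(X,\Phi Y)$, where $B$ is the Killing form. The cyclic condition says that $\Phi\in\mathfrak{gl}(V)$ annihilates the Cartan 3-form. The stabilizer of this form has Lie algebra $\operatorname{ad}\mathfrak g$ (see [Hit]), which consists of $B$-skew maps. Since $\Phi$ is $B$-symmetric, $\Phi=0$, which is absurd.

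So $\mathfrak g$ has a non-zero abelian ideal. By the cyclic condition, every $\operatorname{ad}_Y$ is symmetric on this ideal. The commutators of these maps are both symmetric and skew, so the maps commute. Hence there are a unit vector $X$ and a vector $\lambda\perp X$ with $[Y,X]=\langle\lambda,Y\rangle X$ for all $Y$.

The cyclic condition now gives $\langle\beta(\cdot,\cdot),X\rangle=\lambda\wedge X$. This 2-form lies in $\mathfrak m$, which means that the matrices $\lambda$ and $X$ commute. We may assume that both are diagonal. Then $\beta(X,\cdot)$ commutes with $\mathfrak t^2$, and lemma 2.2 gives $\mathfrak s\neq0$. ∎

**Corollary 6.1.** *Let $M^8$ be compact, with parallel characteristic torsion. If $\nabla^c$ is not flat, then its torsion is totally skew-symmetric. If the torsion is cyclic and non-zero, then the universal cover is homothetic to $M_4$, and this case occurs.*

*Proof.* The vector field $v$ is $\nabla^c$-parallel, so $\operatorname{div}v=-|v|^2$. Compactness gives $v=0$, which leaves $M_1$ and $M_4$.

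The group $G=\mathrm{SL}(3,\mathbb R)\ltimes\mathbb R^3$ has finite index in the automorphism group of $M_1$. A compact quotient would thus give a cocompact lattice in $G$. In a connected Lie group whose Levi subgroup has no compact factor, a lattice meets the radical in a lattice [Rag, corollary 8.28]. Our lattice would therefore project to a cocompact subgroup of $\mathrm{SL}(3,\mathbb R)$ inside a conjugate of $\mathrm{SL}(3,\mathbb Z)$. This is impossible.

Finally, let $\mathcal O$ be the ring of integers of a totally real cubic field, and let $\mathcal U$ be its group of totally positive units. By Dirichlet's unit theorem, $\mathcal U\ltimes(\mathcal O\oplus\mathcal O)$ is a cocompact lattice in the group $M_4$. ∎

## 7. Totally skew-symmetric torsion

Let $F^c=0$ and $T=T^c$. We use the adapted frame of [Puh], in which
$$\rho=\Sigma+\omega_7\wedge e_7+\omega_8\wedge e_8,\qquad\Sigma=e_{246}-e_{235}-e_{145}-e_{136},\qquad\omega_j=e_j\lrcorner\rho .$$
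With $(\vartheta_1,\vartheta_2,\vartheta_3)=(e_{12},e_{34},e_{56})$ we have $\omega_7=\vartheta_1+\vartheta_2-2\vartheta_3$ and $\omega_8=\sqrt3(\vartheta_1-\vartheta_2)$. These two forms correspond to multiples of $\mathrm iH_0$ and $\mathrm ie$. We abbreviate $\eta\otimes\eta$ to $\eta^2$.

For parallel skew torsion the curvature is pair symmetric. Writing $\mathcal R^c=\sum R_{ab}\,\eta_a\otimes\eta_b\in S^2\mathfrak s$, the first Bianchi identity is
$$\sum R_{ab}\,\eta_a\wedge\eta_b=\sum_j(e_j\lrcorner T)\wedge(e_j\lrcorner T).\tag{7.1}$$
Conversely, a solution of (7.1) in $S^2\mathfrak s$ is unique, and hence $\mathfrak s$-invariant. It satisfies the second Bianchi identity because each $\eta_a$ annihilates $T$. So (7.1) is the only condition on $T\perp\rho$.

Expanding (7.1) for the invariant forms of $\mathfrak{so}(3)$, $\mathfrak u(2)$ and $\mathfrak t^2$ gives three families. Their members orthogonal to $\rho$ appear in [Puh, section 6].

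I. $T_0=a(\rho+16e_{145})$, with
$$\mathcal R_0=-16a^2(\omega_1^2+\omega_4^2+\omega_5^2).$$

II. $T_0=a(\Sigma+e_{127}+e_{347})+b\,e_{567}+c\,\omega_8\wedge e_8$, with
$$\mathcal R_0=x(\omega_5^2+\omega_6^2+\omega_7^2)+(x-a^2+c^2)\,\omega_8^2,\qquad x=-\tfrac12a(2a+b).$$

III. $T_0=a\Sigma+\sum\vartheta_j\wedge\gamma_j$, where $\gamma_j\in\operatorname{span}(e_7,e_8)$ and $a(\gamma_1+\gamma_2+\gamma_3)=0$, with
$$\mathcal R_0=-\sum_{j<k}\big(\langle\gamma_j,\gamma_k\rangle+2a^2\big)(\vartheta_j-\vartheta_k)^2 .$$

In III, a rotation of the $(e_5,e_6)$-plane has been used to remove the imaginary part of the complex volume form with real part $\Sigma$. This rotation commutes with $\mathfrak t^2$.

**Theorem 7.1.** *A non-zero 3-form $T\perp\rho$ is the parallel characteristic torsion of a PSU(3)-structure with $F^c=0$ if and only if one of the following holds.*

*i) $T$ is the Cartan form of $\mathfrak{su}(3)$, $\mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\mathbb R^2$ or $\mathfrak{su}(2)\oplus\mathbb R^5$, with an invariant inner product and any isometric identification with $V$. In this case $\nabla^c$ is flat.*

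*ii) Up to PSU(3), $T=A\cdot T_0$. Here $T_0$ belongs to I, II or III, $\mathcal R_0\neq0$, and $A\in\mathrm O(8)$ commutes with the image $\mathfrak h$ of $\mathcal R_0$. In this case $\mathcal R^c=\mathcal R_0$ and $\mathfrak{hol}(\nabla^c)=\mathfrak h$.*

*Proof.* For $\mathcal R^c=0$, equation (7.1) is the Jacobi identity, which gives i). The forms in ii) are $\mathfrak h$-invariant, and they satisfy (7.1) because $A$ fixes its left-hand side.

Conversely, let $\mathfrak h=\mathfrak{hol}(\nabla^c)\neq0$. It suffices to make $T$ invariant under $\mathfrak{so}(3)$, $\mathfrak u(2)$ or $\mathfrak t^2$, containing $\mathfrak h$, by an element of the centralizer of $\mathfrak h$. By lemma 2.1, only three cases need an argument.

If $\mathfrak h=\mathfrak{su}(2)$, then $T$ has the form II with $c\,\omega_8$ replaced by an arbitrary anti-self-dual form on $\operatorname{span}(e_1,\dots,e_4)$. The second $\mathrm{SU}(2)$-factor of $\mathrm{SO}(4)$ rotates this form into a multiple of $\omega_8$.

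If $\mathfrak h=\mathbb R\omega_7$, then $T$ is the sum of the real part of a $(3,0)$-form on $\operatorname{span}(e_1,\dots,e_6)$ and a form $\eta_7\wedge e_7+\eta_8\wedge e_8$, where $\eta_7,\eta_8\in\mathfrak u(2)\oplus\mathfrak u(1)$. The terms of (7.1) containing $e_{78}$ show that $\eta_7$ and $\eta_8$ commute. An element of $\mathrm U(2)$ diagonalizes both, which leads to III.

If $\mathfrak h=\mathbb R\omega_8$, the centralizer is $\mathrm O(U)\times\mathrm U(2)$, where $U=\operatorname{span}(e_5,\dots,e_8)$. The form $T$ consists of a 3-form on $U$ and a linear map $\gamma:U\to\mathfrak u(2)$. The 3-form makes $U$ into $\mathbb R^4$ or $\mathfrak{su}(2)\oplus\mathbb R$. The mixed terms of (7.1) say that $\gamma$ is a homomorphism.

If the image of $\gamma$ is abelian, we diagonalize it and reach III by an element of $\mathrm O(U)$. Otherwise $\gamma$ maps $\mathfrak{su}(2)$ conformally onto $\mathfrak{su}(2)$, and maps $\mathbb R$ into the centre. An element of $\mathrm O(U)$ then leads to II. ∎

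Every line $\mathbb R\omega\subset\mathfrak t^2$ occurs as a holonomy algebra. Indeed, take $T=\omega\wedge\gamma$, with $0\ne\gamma\in\operatorname{span}(e_7,e_8)$ chosen so that $T\perp\rho$. Then $\mathcal R^c=|\gamma|^2\omega^2$.
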